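\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}
{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}
{\end{proof}}

\title{Disjoint near-directed cycles with prescribed minimum lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cycle in a digraph is near-directed if at most one of its arcs points backwards. As a relaxation of the
Bermond-Thomassen conjecture, Bessy, Muis, Sereni, Steiner and Wiederrecht proved that minimum
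out-degree~$2k-1$ forces~$k$ vertex-disjoint near-directed cycles.

We show that, for all integers $r_1,\dotsc,r_k\ge 2$, minimum out-degree $r_1+\dots+r_k-1$ forces
vertex-disjoint near-directed cycles $C_1,\dotsc,C_k$ such that~$C_i$ has at least~$r_i$ forward arcs. This is
sharp for every choice of the parameters. If the out-degree is larger by one and there are at least
$r_1+\dots+r_k+k$ vertices, then every cycle can be required to have exactly one backward arc. The latter result
extends the Corr\'adi-Hajnal theorem to digraphs of large minimum out-degree and to arbitrary minimum lengths.
\end{abstract}

\section{Introduction}

How large must the degrees of a graph be to force many vertex-disjoint cycles? For undirected graphs the answer
is given by the theorem of Corr\'adi and Hajnal~\cite{CH}: a graph with at least~$3k$ vertices and minimum degree
at least~$2k$ has~$k$ vertex-disjoint cycles. For digraphs, the corresponding question is asked in terms of the
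minimum out-degree~$\delta^+(D)$, and the expected answer dates from~1981.

\begin{conjecture}[Bermond and Thomassen~\cite{BT}]\label{conj}
For all~$k\ge 1$, a digraph~$D$ satisfying $\delta^+(D)\ge 2k-1$ has~$k$ vertex-disjoint directed cycles.
\end{conjecture}

Thomassen~\cite{Th} settled the case~$k=2$, and Lichiardopol, P\'or and Sereni~\cite{LPS} the case~$k=3$.
Alon~\cite{Alon} showed that out-degree~$64k$ always suffices, and Buci\'c~\cite{Bucic} lowered this to~$18k$.
Recently, Bang-Jensen, Wang and Wang~\cite{BWW} obtained the bound~$(2+o(1))k$, and Ai and Yi~\cite{AY} proved
the conjecture for all~$k\ge 10^{9000}$.

The conjectured bound is known for every~$k$ if the cycles may contain one wrongly oriented arc. A
\emph{bypass} consists of a directed path $f_1\dots f_\ell$ with~$\ell\ge3$, together with the
arc~$(f_1,f_\ell)$. A cycle is \emph{near-directed} if it is a directed cycle or a bypass. The
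arc~$(f_1,f_\ell)$ of a bypass is its \emph{backward} arc. All other arcs of near-directed cycles are
\emph{forward} arcs.

\begin{theorem}[Bessy, Muis, Sereni, Steiner and Wiederrecht~\cite{BMSSW}]\label{thm:old}
For all~$k\ge 1$, a digraph~$D$ satisfying $\delta^+(D)\ge 2k-1$ has~$k$ vertex-disjoint near-directed cycles.
\end{theorem}

Every near-directed cycle has at least two forward arcs. So Theorem~\ref{thm:old} is the case
$r_1=\dots=r_k=2$ of our main result, in which each cycle has its own, arbitrary, requirement.

\begin{theorem}\label{thm:main}
Let~$k\ge1$ and $r_1,\dotsc,r_k\ge 2$ be integers, and let $d=r_1+\dots+r_k$. Every digraph~$D$ with
$\delta^+(D)\ge d-1$ contains vertex-disjoint near-directed cycles $C_1,\dotsc,C_k$ such that~$C_i$ has at
least~$r_i$ forward arcs for each~$i$.
\end{theorem}

Thus each~$C_i$ is a directed cycle of length at least~$r_i$ or a bypass of length at least~$r_i+1$. The degree
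bound is sharp for all $r_1,\dotsc,r_k$ and for every order~$n\ge d-1$. To see this, take a complete digraph~$K$
on~$d-1$ vertices and add any number of vertices, each with an arc to every vertex of~$K$. The minimum
out-degree is~$d-2$. A near-directed cycle contains at most one of the added vertices, and only as the tail of
its backward arc. Hence~$C_i$ would need at least~$r_i$ vertices of~$K$, and~$K$ is too small.

Our second result prescribes the type of the cycles as well.

\begin{theorem}\label{thm:bypass}
Let~$k\ge1$ and $r_1,\dotsc,r_k\ge 2$ be integers, and let $d=r_1+\dots+r_k$. Every digraph~$D$ with at
least~$d+k$ vertices and $\delta^+(D)\ge d$ contains vertex-disjoint bypasses $C_1,\dotsc,C_k$ such that~$C_i$
has length at least~$r_i+1$ for each~$i$.
\end{theorem}

The condition on the order is clearly necessary, and the example above shows that the degree bound can never be
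lowered by two. When all~$r_i$ equal~$2$ it cannot be lowered at all, as shown by the symmetric digraph of a
complete bipartite graph with smaller side of size~$2k-1$. In this case Theorem~\ref{thm:bypass}, applied to
symmetric digraphs, is exactly the Corr\'adi-Hajnal theorem. At the smallest possible order,
Theorem~\ref{thm:bypass} says that an $n$-vertex digraph with $\delta^+(D)\ge n-k$ can be partitioned into~$k$
bypasses of any prescribed lengths that are at least~$3$ and sum to~$n$. When all these lengths equal~$3$, this
is due to Treglown~\cite[Theorem~4.1]{Tr}.

Conjecture~\ref{conj} says nothing about lengths or about bypasses, so our theorems do not follow from~\cite{AY}
even for large~$k$. The ideal form of Theorem~\ref{thm:main} would have all cycles directed, and would contain
Conjecture~\ref{conj}. We have not been able to prove this, and the conjecture remains open for
$4\le k<10^{9000}$.

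\paragraph*{Notation and Terminology.}
Digraphs are finite and non-empty, and have no loops or parallel arcs. Two opposite arcs are allowed, and form a
directed cycle of length~$2$. All paths are directed, and disjoint means vertex-disjoint. We identify paths and
cycles with their vertex sets when convenient, so~$|F|$ is the number of vertices of~$F$. A vertex~$v$
\emph{sees} a vertex~$u$ if~$(v,u)$ is an arc, and \emph{misses} it otherwise. We write~$d^+(v,X)$ for the number
of vertices of~$X$ seen by~$v$. A bypass is denoted by its path $f_1\dots f_\ell$, and it is an
\emph{$r$-bypass} if~$\ell\ge r+1$. We shall use the following fact throughout.

\begin{observation}\label{obs}
Let~$r\ge2$, let~$Q$ be a path and let~$v$ be a vertex outside~$Q$.
\begin{enumerate}
\item If a subpath of~$Q$ has at least~$r$ vertices, and its two ends are both seen by~$v$ or both see~$v$, then
this subpath and~$v$ form an $r$-bypass.
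\item If there is no $r$-bypass inside $Q\cup\{v\}$, then the vertices of~$Q$ seen by~$v$ lie on a subpath with
at most~$r-1$ vertices. In particular, $d^+(v,Q)\le r-1$.
\end{enumerate}
\end{observation}
\begin{proof}
For the first statement, put~$v$ in front of the subpath in the first case, and after it in the second. The
second statement follows from the first.
\end{proof}

\section{Proof of Theorem\texorpdfstring{~\ref{thm:bypass}}{ 3}}

We begin as in~\cite{BMSSW}, where the method is traced to Enomoto~\cite{En}. We take~$k-1$ cycles on as few
vertices as possible, and exchange vertices until the uncovered ones form a path. Two further ideas allow us to
treat arbitrary lengths. First, a secondary extremal choice turns every cycle that takes part in an exchange
into a transitive tournament. Second, we slide the uncovered path through the digraph until the configuration
repeats, and sum an inequality over one period. This replaces the case analysis on three cycles in~\cite{BMSSW}.

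Let $\mathbf q=(q_1,\dotsc,q_p)$ be a possibly empty sequence of integers, all at least~$2$. A
\emph{$\mathbf q$-packing} of a digraph~$D$ is a sequence $(F_1,\dotsc,F_p)$ of disjoint bypasses in which~$F_i$
is a $q_i$-bypass. Its \emph{remainder} is the set of vertices of~$D$ on none of them. The \emph{depth} of a
bypass $f_1\dots f_\ell$ is the largest $c\in\{0,\dotsc,\ell\}$ such that, for each $j\le c$, the vertex~$f_j$
sees all of $f_{j+1},\dotsc,f_\ell$ in~$D$. A $\mathbf q$-packing is \emph{optimal} if
\begin{enumerate}
\item its remainder is as large as possible, and
\item subject to this, the sum of the depths of its members is as large as possible.
\end{enumerate}
We call~$F_i$ \emph{full} if its length and its depth both equal~$q_i+1$. The vertices of a full member
therefore span a transitive tournament.

\begin{lemma}\label{lem:full}
Let $(F_1,\dotsc,F_p)$ be an optimal $\mathbf q$-packing and let~$y$ be in its remainder. If $d^+(y,F_i)>q_i$,
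then~$F_i$ is full and~$y$ sees all its vertices.
\end{lemma}
\begin{proof}
Write $q=q_i$ and $F_i=f_1\dots f_\ell$. Let $a_0<\dots<a_q$ be indices of vertices seen by~$y$. Suppose first
that $\ell\ge q+2$. The vertex~$y$ and the subpath from~$f_{a_1}$ to~$f_{a_q}$ form a $q$-bypass of length
$a_q-a_1+2$. By optimality this length is at least~$\ell$. Since $a_1\ge2$ and $a_q\le\ell$, we get~$a_1=2$. The
same argument with the subpath from~$f_{a_0}$ to~$f_{a_{q-1}}$ gives $a_{q-1}=\ell-1$. But then
$yf_2\dots f_{\ell-1}$ is a $q$-bypass shorter than~$F_i$, a contradiction.

Hence $\ell=q+1$ and~$y$ sees all of~$F_i$. If the depth~$c$ of~$F_i$ were less than~$\ell$, then
$yf_1\dots f_{\ell-1}$ would be a bypass of the same length and of depth at least~$c+1$. This again contradicts
optimality.
\end{proof}

Suppose that~$F_i$ is a full member of an optimal packing, that $u\in F_i$, and that a vertex~$y$ of the
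remainder sees every vertex of~$F_i-u$. Listing~$y$ first, and then the vertices of~$F_i-u$ in their order
on~$F_i$, gives another full $q_i$-bypass. We call the replacement of~$F_i$ by this bypass \emph{swapping~$y$
for~$u$}. A swap produces an optimal packing with the same set of full indices.

Both of our theorems rest on the next statement.

\begin{proposition}\label{prop}
Let $r,q_1,\dotsc,q_p\ge2$ be integers, and let~$D$ be a digraph for which
\[\varepsilon\coloneqq\delta^+(D)-(q_1+\dots+q_p+r-1)\]
is non-negative. If~$D$ has a $\mathbf q$-packing whose remainder has at least~$r+1$ vertices, then one of the
following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{o1} The remainder of some $\mathbf q$-packing contains an $r$-bypass.
\item\label{o2} We have $\varepsilon=0$, and the remainder of some $\mathbf q$-packing contains a directed cycle
of length at least~$r$.
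\item\label{o3} We have~$r\ge3$ and $q_i=2$ for some~$i$, and the sequence obtained from~$\mathbf q$ by
replacing~$q_i$ with~$r$ has a packing whose remainder has at least three vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that none of the three outcomes holds. The remainders of all optimal $\mathbf q$-packings have the same
size $t\ge r+1\ge3$.

Consider an optimal packing with remainder~$R$. For $y\in R$ and a full member~$F_i$, let~$m_i(y)$ be the number
of vertices of~$F_i$ missed by~$y$. Define
\[s(y)\coloneqq\sum_{i\,:\,F_i\text{ is full}}\bigl(1-m_i(y)\bigr).\]
The vertex~$y$ sees $q_i+1-m_i(y)$ vertices of a full member~$F_i$. By Lemma~\ref{lem:full}, it sees at
most~$q_i$ vertices of a member~$F_i$ that is not full. Hence
$\delta^+(D)\le d^+(y,R)+q_1+\dots+q_p+s(y)$, that is,
\begin{equation}\label{eq:surplus}
s(y)\ge r-1+\varepsilon-d^+(y,R).
\end{equation}

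\begin{claim}\label{c:end}
If~$x$ is the last vertex of a path~$P$ in~$R$, and every vertex of~$R$ seen by~$x$ lies on~$P$, then
$s(x)\ge1$.
\end{claim}
\begin{claimproof}
As~\ref{o1} fails, Observation~\ref{obs} gives $d^+(x,R)\le r-1$. By~\eqref{eq:surplus}, this suffices when
$\varepsilon\ge1$. Let $\varepsilon=0$. If~$x$ saw~$r-1$ vertices of~$P$, then the arc to the earliest of them
would close a directed cycle of length at least~$r$, which is outcome~\ref{o2}. So $d^+(x,R)\le r-2$,
and~\eqref{eq:surplus} applies again.
\end{claimproof}

\begin{claim}\label{c:swap}
If $x,y\in R$ are distinct and $s(x)+s(y)\ge1$, then there are a full member~$F_i$ with $m_i(x)\le1$ and a vertex
$u\in F_i$ seen by~$x$ such that~$y$ can be swapped for~$u$.
\end{claim}
\begin{claimproof}
Some full~$F_i$ satisfies $m_i(x)+m_i(y)\le1$. If $m_i(y)=0$, let~$u$ be any vertex of~$F_i$ seen by~$x$.
Otherwise $m_i(y)=1$ and $m_i(x)=0$, and we let~$u$ be the vertex of~$F_i$ missed by~$y$.
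\end{claimproof}

\begin{claim}\label{c:path}
The remainder of some optimal packing is the vertex set of a path.
\end{claim}
\begin{claimproof}
Choose an optimal packing and a path~$P$ in its remainder~$R$ so that~$|P|$ is maximum. The last vertex~$x$
of~$P$ satisfies $s(x)\ge1$ by Claim~\ref{c:end}. Suppose that $S\coloneqq R\setminus P$ is non-empty. We show
that some $y\in S$ has $d^+(y,R)\le r-1$.

If no vertex of~$S$ sees a vertex of~$P$, let $v\in S$ be arbitrary. Otherwise let~$w$ be the last vertex of~$P$
that is seen by a vertex of~$S$, and let $v\in S$ see~$w$. Take a longest path~$Q$ in~$S$ starting at~$v$, and
let~$y$ be its last vertex. Put $\alpha=d^+(y,S)$ and $\beta=d^+(y,P)$. Every vertex of~$S$ seen by~$y$ lies
on~$Q$, so Observation~\ref{obs} gives $\alpha,\beta\le r-1$. We may thus assume that $\alpha,\beta\ge1$.
Let~$w'$ be the first vertex of~$P$ seen by~$y$. Then $|Q|\ge\alpha+1$, and the subpath of~$P$ from~$w'$ to~$w$
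has at least~$\beta$ vertices. The path formed by~$Q$, the arc~$(y,w')$ and this subpath is closed to a bypass by
the arc~$(v,w)$. This bypass has length at least $\alpha+\beta+1$ and is not an $r$-bypass. So
$d^+(y,R)=\alpha+\beta\le r-1$, as required.

By~\eqref{eq:surplus} we have $s(y)\ge0$. Claim~\ref{c:swap} now lets us swap~$y$ for a vertex~$u$ seen by~$x$.
The new remainder contains the path~$Pu$, contrary to the choice of~$P$.
\end{claimproof}

A \emph{state} is an optimal packing together with a path $x_1\dots x_t$ whose vertex set is the remainder~$R$.
States exist by Claim~\ref{c:path}. In every state, Observation~\ref{obs} gives $d^+(x_1,R)\le r-1$.
By~\eqref{eq:surplus} and Claim~\ref{c:end}, we therefore have
\begin{equation}\label{eq:ends}
s(x_1)\ge\varepsilon\ge0\qquad\text{and}\qquad s(x_t)\ge1.
\end{equation}
For $y\in R$, let $z(y)$, $a(y)$ and $b(y)$ be the numbers of full members~$F_i$ with $m_i(y)=0$, with
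$m_i(y)\ge2$ and with $m_i(y)\ge3$, respectively. Comparing the contributions of each full member gives
\begin{equation}\label{eq:zab}
s(y)\le z(y)-a(y)-b(y).
\end{equation}

\begin{claim}\label{c:local}
Every state satisfies $z(x_1)+z(x_t)\le a(x_1)+a(x_t)+b(x_2)+b(x_{t-1})$.
\end{claim}
\begin{claimproof}
Fix a full member $F=F_i$ and write~$m$ for~$m_i$. It suffices to show that~$F$ contributes at least as much to
the right-hand side as to the left-hand side.

Suppose that $m(x_1)=0$. Then no vertex $u\in F$ is seen by both~$x_2$ and~$x_t$. Otherwise we could swap~$x_1$
for~$u$, and the new remainder would contain the bypass $x_2\dots x_tu$ of length $t\ge r+1$. Similarly, if
$m(x_t)=0$, then no vertex of~$F$ is seen by both~$x_1$ and~$x_{t-1}$. Thus
\begin{equation}\label{eq:pairs}
\begin{aligned}
m(x_1)=0&\ \Longrightarrow\ m(x_t)+m(x_2)\ge|F|,\\
m(x_t)=0&\ \Longrightarrow\ m(x_1)+m(x_{t-1})\ge|F|.
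\end{aligned}
\end{equation}

\emph{Case 1: $|F|\ge4$ or $r=2$.} It is enough to prove the two implications
\begin{align*}
m(x_1)=0&\ \Longrightarrow\ m(x_t)\ge2\ \text{ or }\ m(x_2)\ge3,\\
m(x_t)=0&\ \Longrightarrow\ m(x_1)\ge2\ \text{ or }\ m(x_{t-1})\ge3.
\end{align*}
For $|F|\ge4$ they follow from~\eqref{eq:pairs}. So let $|F|=3$ and~$r=2$. If the first implication fails, then
$m(x_1)=0$, $m(x_t)=1$ and $m(x_2)=2$. As~$x_2$ and~$x_t$ have no common out-neighbor in~$F$, the vertex~$u$
of~$F$ seen by~$x_2$ is the one missed by~$x_t$. After swapping~$x_t$ for~$u$, the remainder contains the
$2$-bypass $x_1x_2u$, a contradiction. If the second implication fails, then in the same way~$x_{t-1}$ sees the
unique vertex $u\in F$ missed by~$x_1$. After swapping~$x_1$ for~$u$, the remainder contains the $2$-bypass
$x_{t-1}x_tu$, a contradiction.

\emph{Case 2: $|F|=3$ and $r\ge3$.} Here $q_i=2$. If some $u\in F$ were seen by both~$x_1$ and~$x_{t-1}$, then we
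could replace~$F$ with the $r$-bypass $x_1\dots x_{t-1}u$. This leaves~$x_t$ and the two vertices of~$F-u$
uncovered, which is outcome~\ref{o3}. Hence $m(x_1)=0$ implies $m(x_{t-1})=3$. Using the bypass
$x_2\dots x_tu$ instead, we see that $m(x_t)=0$ implies $m(x_2)=3$. These two implications settle this case.
\end{claimproof}

Combining Claim~\ref{c:local} with~\eqref{eq:zab}, we find that every state satisfies
\begin{equation}\label{eq:tele}
s(x_1)+s(x_t)\le\bigl(b(x_2)-b(x_1)\bigr)+\bigl(b(x_{t-1})-b(x_t)\bigr).
\end{equation}

We now move from state to state. By~\eqref{eq:ends} and Claim~\ref{c:swap}, in every state we can swap~$x_1$ for
a vertex~$u$ seen by~$x_t$, where~$u$ lies on a full member~$F_i$ with $m_i(x_t)\le1$. This gives a new state
with path $x_1'\dots x_t'=x_2\dots x_tu$. We call this step a \emph{slide}, and write~$b'$ for the function~$b$
of the new state. Let~$\eta=1$ if~$x_2$ sees~$x_1$, and let $\eta=0$ otherwise.

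\begin{claim}\label{c:slide}
Every slide satisfies $b'(x'_{t-1})=b(x_t)$ and $b(x_2)\le b'(x'_1)+\eta$.
\end{claim}
\begin{claimproof}
Only~$F_i$ changes: it loses~$u$ and gains~$x_1$. The vertex $x_t=x'_{t-1}$ misses at most one vertex of~$F_i$
before the slide, and so at most two afterwards. Thus the index~$i$ is counted neither in~$b(x_t)$ nor
in~$b'(x'_{t-1})$. The number of vertices of~$F_i$ missed by $x_2=x'_1$ can decrease only if~$x_2$ sees~$x_1$,
which gives the inequality.
\end{claimproof}

There are finitely many states, and each of them admits a slide. Hence there are states
$\Sigma_1,\dotsc,\Sigma_N$, with $N\ge1$ and indices taken modulo~$N$, such that each~$\Sigma_{j+1}$ arises
from~$\Sigma_j$ by a slide. We sum~\eqref{eq:tele} over these states. By Claim~\ref{c:slide}, the second brackets
sum to zero, and the first brackets sum to at most the number of states in which~$x_2$ sees~$x_1$.
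By~\eqref{eq:ends}, the left-hand sides sum to at least~$N$. Equality must therefore hold throughout. So in
each~$\Sigma_j$ the vertex~$x_2$ sees~$x_1$, and $s(x_1)=0$. By~\eqref{eq:surplus} and~\eqref{eq:ends}, the
latter forces $\varepsilon=0$ and $d^+(x_1,R)=r-1$.

If $r=2$, then~$x_1$ and~$x_2$ form a directed cycle of length~$2$, which is outcome~\ref{o2}. So let~$r\ge3$.
Since~$x_1$ sees~$x_2$ and $d^+(x_1,R)=r-1$, Observation~\ref{obs} shows that in each~$\Sigma_j$ the vertex~$x_1$
sees all of $x_2,\dotsc,x_r$. Now let $x_1\dots x_t$ be the path of~$\Sigma_1$. Then~$x_1$ sees~$x_3$. As
$t\ge r+1$, the same fact applied to~$\Sigma_2$ shows that~$x_2$ sees~$x_{r+1}$. Hence
$x_2x_1x_3\dots x_{r+1}$ is an $r$-bypass in the remainder of~$\Sigma_1$. This is outcome~\ref{o1}, and the
contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bypass}]
Suppose that the statement fails for $r_1,\dotsc,r_k$. Among the counterexamples on a fixed vertex set,
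choose~$D$ with as many arcs as possible. Since~$D$ has at least $d+k=\sum_i(r_i+1)$ vertices, it is not a
complete digraph. Adding a missing arc creates the desired bypasses, and only one of them uses the new arc, say
the one with index~$k$. The other bypasses form an $(r_1,\dotsc,r_{k-1})$-packing of~$D$ whose remainder has at
least~$r_k+1$ vertices.

Apply Proposition~\ref{prop} with $r=r_k$. We have $\varepsilon\ge1$, so~\ref{o2} does not hold, and~\ref{o1}
contradicts the choice of~$D$. Thus~\ref{o3} holds. This means that, for some~$i$ with $r_i=2$, there is a packing
for the sequence $(r_j)_{j\ne i}$ whose remainder has at least three vertices. Apply Proposition~\ref{prop} to
this sequence with~$r=2$. Now both~\ref{o2} and~\ref{o3} are excluded, and~\ref{o1} provides all~$k$ bypasses, a
contradiction.
\end{proof}

\section{Proof of Theorem\texorpdfstring{~\ref{thm:main}}{ 2}}

Theorem~\ref{thm:main} makes no assumption on the order, so we must find a packing with a large enough remainder
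before we can use Proposition~\ref{prop}. For this we follow chains of swaps, a device familiar from proofs of
the Hajnal-Szemer\'edi theorem such as~\cite{KK}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on~$k$. If $k=1$, then the last vertex of a longest path sees at least~$r_1-1$ vertices of that
path. The arc to the earliest of them closes a directed cycle of length at least~$r_1$.

Let $k\ge2$, and suppose that~$D$ is a counterexample with~$n$ vertices. We may assume that $r\coloneqq r_k$ is
the smallest of the~$r_i$. Then $n\ge d\ge kr$. Put $\mathbf q=(r_1,\dotsc,r_{k-1})$.

\begin{claim}\label{c:order}
We have $n\ge d+k$.
\end{claim}
\begin{claimproof}
Suppose that $n\le d+k-1$. Then each vertex misses at most~$k-1$ other vertices. By averaging, some vertex~$v_1$
is missed by at most~$k-1$ other vertices. We greedily build a path $v_1\dots v_r$ in which each of
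$v_2,\dotsc,v_r$ sees~$v_1$. When choosing~$v_{j+1}$ we must avoid $v_1,\dotsc,v_j$, the other vertices missed
by~$v_j$, and the other vertices that miss~$v_1$. This excludes at most $(r-1)+2(k-1)$ vertices. A choice is
available because
\[kr-(r-1)-2(k-1)=(k-1)(r-2)+1>0.\]
So~$D$ has a directed cycle of length exactly~$r$. Deleting its vertices leaves a digraph of minimum out-degree
at least $d-r-1$, in which the induction hypothesis provides the other~$k-1$ cycles. This is a contradiction.
\end{claimproof}

Deleting any one vertex of~$D$ leaves at least $d+k-1$ vertices and minimum out-degree at least $d-2\ge d-r$. By
Theorem~\ref{thm:bypass}, the digraph~$D$ therefore has a $\mathbf q$-packing with non-empty remainder. Fix an
optimal $\mathbf q$-packing $\mathcal F=(F_1,\dotsc,F_{k-1})$. Its remainder is non-empty as well.

\begin{claim}\label{c:allfull}
Every member of~$\mathcal F$ is full.
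\end{claim}
\begin{claimproof}
Call a swap \emph{total} if the entering vertex sees every vertex of the member being changed. Call a packing
\emph{reachable} if it arises from~$\mathcal F$ by a possibly empty sequence of total swaps. All reachable
packings are optimal. Let~$J$ be the set of indices~$i$ such that some reachable packing admits a total swap in
its $i$-th member. If $i\in J$, then~$F_i$ is full. If $i\notin J$, then~$F_i$ is the $i$-th member of every
reachable packing. Let~$D'$ be obtained from~$D$ by deleting the vertices of all~$F_i$ with $i\notin J$. It is
non-empty, since it contains the remainder of~$\mathcal F$.

Every vertex~$v$ of~$D'$ lies in the remainder of some reachable packing. This is clear unless $v\in F_i$ for
some $i\in J$. In that case, consider a sequence of total swaps leading from~$\mathcal F$ to a packing that
admits a total swap in its $i$-th member. Either~$v$ leaves the $i$-th member during this sequence, or it can be
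removed by one further total swap.

It follows that $d^+(v,F_i)\le r_i$ for every vertex~$v$ of~$D'$ and every $i\notin J$. Indeed, otherwise
Lemma~\ref{lem:full} would give a total swap in the $i$-th member of a reachable packing. Consequently
\[\delta^+(D')\ge d-1-\sum_{i\in\{1,\dotsc,k-1\}\setminus J}r_i=r_k+\sum_{i\in J}r_i-1.\]
If $|J|<k-1$, then by induction~$D'$ contains the required cycles for the indices in $J\cup\{k\}$. Together with
the bypasses~$F_i$ for $i\notin J$, they contradict the choice of~$D$. Hence $J=\{1,\dotsc,k-1\}$.
\end{claimproof}

By Claims~\ref{c:order} and~\ref{c:allfull}, the remainder of~$\mathcal F$ has
\[n-\sum_{i=1}^{k-1}(r_i+1)=n-(d-r)-(k-1)\ge r+1\]
vertices, so Proposition~\ref{prop} applies. Outcome~\ref{o3} is impossible, as~$r$ is the smallest of the~$r_i$.
Each of~\ref{o1} and~\ref{o2} gives a $\mathbf q$-packing and, disjoint from it, a near-directed cycle with at
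least~$r_k$ forward arcs. Thus~$D$ is not a counterexample, and the theorem follows.
\end{proof}

\end{document}
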